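# Frequency Arrays of Logarithmic Size for Gravitational-Wave Approximants

Claude

*Autonomous unpublished manuscript*

## Abstract

A frequency-domain approximant can be accelerated by calling it on a subset of the $N$ frequencies in the spectrum. Meijer and Caudill found such arrays with an evolutionary algorithm, keeping 62–77% of the spectrum. For long signals, every data-independent linear interpolation scheme needs a number of frequencies proportional to $N$. It is shown here that a single reference waveform close to the signal removes this limit. For any approximant, a reweighted array is constructed that reproduces every signal-to-noise ratio above a level set by the noise and a small fraction of the signal strength. It creates no false trigger anywhere in the parameter space. Its size is of the order of the reduced basis of the templates resembling the reference, plus the logarithm of the number of templates. For post-Newtonian inspirals with higher harmonics this is $O(\log N)$, without access to individual modes, and this order is optimal. The posterior is reproduced in total variation, and one array of size $O(\log^2N)$ serves all events. The results are analytic, and no timings are reported.

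## I. Introduction

Since the first detection in 2015, compact binaries have been measured by comparing detector strain with large numbers of model waveforms. The cost of a comparison grows with the number $N$ of frequencies at which the approximant is called. This number is proportional to the signal duration, which will reach hours in the next generation of detectors.

Meijer and Caudill [1] proposed calling the approximant on a frequency array optimised for a reference event, and interpolating linearly elsewhere. Their preferred array keeps 69% of the spectrum. It speeds up IMRPhenomXPHM by 46%, with errors in signal-to-noise ratio (SNR) of at most 0.5% on a sample of parameters. The method assumes nothing about the frequency evolution. Its validity away from the reference is established by sampling.

Other methods compress much further. Multibanding [2,3] and reduced order quadrature (ROQ) [4] cover a whole prior, but their arrays grow with the duration. Smaller bases are obtained by narrowing the prior [5], and a recent two-hour analysis that did so still needed about 4000 basis elements in one subband [6]. Relative binning [7] interpolates the ratio to a reference waveform, and is designed for the neighbourhood of that reference. With higher modes the ratio oscillates, so many bins or access to the separate modes are required [8]. A recent third-generation implementation uses about $10^4$ bins [9].

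The closest earlier ideas are downsampling and coresets. Linley [10] reweights a few hundred to a few thousand time samples, in a procedure meant for simulated data whose convergence is checked numerically. Bayesian coresets and pseudocoresets [11] replace a data set by a small weighted one. Campbell [12] proves that polylogarithmic coresets keep the Kullback–Leibler error bounded, under subexponentiality and alignment assumptions on the log-likelihood terms.

This paper gives an array of logarithmic size with a guarantee on the whole parameter space, for noisy data and with black-box calls to the approximant. To my knowledge none of the methods above has such a guarantee. The idea is that templates unlike the reference need not be reproduced accurately, as also observed in [6]. They need only be kept quiet, and doing so for $M$ templates costs $O(\log M)$ frequencies.

Sec. II introduces the approximants and Sec. III the algorithm that selects frequencies. Sec. IV describes the methodology. The upper and lower bounds are proved in Sec. V and discussed in Sec. VI.

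## II. Approximants

Let the spectrum $\mathbb F$ consist of $N$ multiples of $1/T$, with $T$ the duration. All vectors are whitened by the factor $\sqrt{4/(T\,\mathrm{PSD})}$, so that $\langle a,b\rangle=\sum_f\bar a_fb_f$. The strain is

$$D=\rho s+\xi,\qquad \|s\|=1,$$

where $\rho$ is the optimal SNR. The real and imaginary parts of the noise entries $\xi_f$ are independent standard Gaussians. The signal $s$ need not be produced by the approximant.

A *template* is a normalised waveform $u=h/\|h\|$, and its SNR is the modulus of $z(u)=\langle D,u\rangle$. The set $\mathcal U$ of templates is taken to be finite, of size $M$. This loses nothing in practice, since a code with $d$ double-precision inputs has $\ln M\le 64d\ln2$. Fix an *envelope* $E_f>0$ with $|u_f|\le E_f$ for all templates, and put $B=\sum_fE_f^2\ge1$.

Theorem 1 below needs nothing more. Explicit array sizes are derived for the following class.

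Fix a band $[f_-,f_+]$ with $f_->0$, so that $N$ is proportional to $T$ up to rounding. Fix a PSD of bounded variation that is bounded above and away from zero on the band. Let $W\propto\mathrm{PSD}^{-1/2}$ with $\|W\|=1$. Let $\Psi$ be the real span of the functions $f^{j/3}$ for $-5\le j\le j_0$ and $f^{j/3}(\ln f)^i$ for $0\le j\le j_0$, $i\le i_0$, where $j_0\ge3$. This space is invariant under rescaling of $f$, and carries any fixed norm.

A *harmonic chirp* is a unit vector

$$u_f=W_f\sum_{k=1}^K a_k(f)\,e^{ik\varphi(f/k)},\qquad \varphi\in\Psi,\quad\|\varphi\|\le AN. \tag{1}$$

The amplitudes $a_k$ are holomorphic and bounded by $A$ on a fixed closed ellipse in $\mathrm{Re}\,f>0$ with foci $f_\pm$. Families of harmonic chirps are assumed to have $M\le N^A$, which allows $O(\log N)$ bits per parameter. The envelope $E=KAW$ gives $B=K^2A^2$.

Equation (1) is the stationary-phase form of aligned-spin post-Newtonian inspirals with higher harmonics [13], on a band below the end of the inspiral. The arrival time is included in $\varphi$. Post-Newtonian amplitudes lie in a fixed finite-dimensional space. When the chirp time is comparable to $T$, Lemma 2 below makes the harmonics asymptotically orthogonal, so the amplitudes stay bounded after normalisation.

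## III. Thinning Algorithms

Frequencies will be removed in generations while the survivors are reweighted. Each generation uses the Gaussian projection of Rothvoss [14], and repeated halving follows the sparsification methods of [15]. Preserving moments with positive weights is known as recombination [16]. The version needed here must also control functions that the algorithm never sees, so a proof is included.

**Lemma 1.** Let $\nu_f>0$ have sum $\Lambda$. Let $p_1=\nu,p_2,\dots,p_r$ and $g_1,\dots,g_k$ be real functions on $\mathbb F$ with $|g_j|\le\nu$. Let $m\ge20r$ and $0<\delta<1/2$. A randomised algorithm, given only the $p_i$ and $m$, returns weights $\omega_f\ge0$, at most $m$ of them nonzero, such that

$$\sum_f\omega_fp_i(f)=\sum_fp_i(f)\quad\text{for all } i.$$

With probability at least $1-\delta$ they also satisfy

$$\max_j\Big|\sum_f(\omega_f-1)g_j(f)\Big|\le C_0\Lambda\sqrt{\frac{\ln(2k/\delta)}m},$$

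where $C_0$ is an absolute constant.

*Proof.* Start from $\omega=1$. Suppose that the support has size $\sigma>m$ and that $\sum\omega\nu=\Lambda$. Let $I$ consist of the $t=\lceil\sigma/2\rceil$ support points with the smallest $\omega_f\nu_f$. Each of them has $\omega_f\nu_f\le2\Lambda/\sigma$.

Split $I$ into blocks of between $10r$ and $20r$ points. Let $\mathcal K$ be the set of $x\in[-1,1]^I$ for which $\sum x_f\omega_fp_i(f)=0$ on every block and for every $i$. These are at most $t/10$ equations. Draw a standard Gaussian $\zeta\in\mathbb R^I$, and let $x$ be the point of $\mathcal K$ nearest to $2\zeta$.

Almost everywhere, the derivative of the projection onto a polytope is the orthogonal projector onto the directions of the face reached [17]. If that face has dimension $\ell$, Gaussian integration by parts gives

$$2\,\mathbb E\ell=\mathbb E\,\zeta\cdot x\le\mathbb E\|\zeta\|_1<0.8t.$$

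At least $0.9t-\ell$ coordinates of $x$ equal $\pm1$. By symmetry, the expected number equal to $-1$ is therefore at least $t/4$. It follows that at least $t/8$ coordinates equal $-1$ with probability at least $1/7$. Redraw until this happens, and then replace $\omega_f$ by $\omega_f(1+x_f)$ on $I$. The sums of the $p_i$ are unchanged, and the support shrinks by at least $\sigma/16$.

The sum of $g_j$ changes by $\sum_Ix_f\omega_fg_j(f)$. This is an odd function of $\zeta$ with Lipschitz constant at most $4\Lambda/\sqrt\sigma$. By Gaussian concentration, and allowing for the redrawing, its modulus exceeds $4q\Lambda/\sqrt\sigma$ with conditional probability at most $14e^{-q^2/2}$. Take

$$q^2=2\ln\frac{224k\sigma}{m\delta}.$$

The generation then fails for some $j$ with probability at most $\delta m/(16\sigma)$.

Counted backwards from $i=0$, generation $i$ has $\sigma\ge m(16/15)^i$. The failure probabilities therefore sum to at most $\delta$. As $q/\sqrt\sigma$ decreases in $\sigma$, the errors sum to the stated bound. ∎

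The projection separates over the blocks. On average the algorithm solves $O(N/r)$ quadratic programs of size $O(r)$.

## IV. Methodology

### A. Pre-processing

Fix $0<\mu\le1/10$. A reference template $\hat u$ is chosen from a list of $J\le M$ candidates, by any rule, which may use the data. It is *admissible* if $\|s-e^{i\phi}\hat u\|\le\mu$ for some phase $\phi$. A template $u$ is *near* if $|\langle\hat u,u\rangle|\ge\mu$, and *far* otherwise.

Each candidate comes with *local bases*, fixed independently of the noise. These are subspaces $V\subset\mathbb C^N$ and $V'\subset\mathbb R^N$ of dimension at most $n$. They have accuracy $\beta$ if for every near $u$ there are $v\in V$ and $q\in V'$ with

$$|u_f-v_f|\le\beta E_f,\qquad \big||u_f|^2-q_f\big|\le\beta E_f^2\qquad(f\in\mathbb F). \tag{2}$$

They are thus linear and quadratic ROQ bases for the near templates alone.

Let $P$ be the orthogonal projector onto $V$, and define the pseudo-data $y=PD$. Lemma 1 will supply weights $\omega$ supported on an array $F$. The estimator is

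$$Z^*=\sum_{f\in F}\omega_f\bar y_fu_f,\qquad Q^*=\sum_{f\in F}\omega_f|u_f|^2,\qquad z^*=\frac{Z^*}{\sqrt{Q^*}}. \tag{3}$$

The value $z^*$ is unchanged if $u$ is replaced by $h$. It is the usual SNR formula on $F$, with strain $y$ and noise spectrum $\mathrm{PSD}/\omega$. It requires $\#F$ values of the total waveform and $O(\#F)$ operations.

### B. Hyperparameters

The free choices are the threshold $\mu$, the accuracy $\beta$ and a failure probability $\delta<1/2$. They determine a noise ceiling $b$ and a trigger level $\tau$:

$$b=\sqrt{2\ln(4JM/\delta)},\qquad \tau=b+6\mu\rho. \tag{4}$$

It is assumed throughout that

$$\rho\ge b+\sqrt{2n}. \tag{5}$$

A search can supply the reference. Suppose that $s\in\mathcal U$, $J=M$ and $\rho\ge4b/\mu^2$. When all noise overlaps are at most $b$, the loudest template satisfies $|\langle s,\hat u\rangle|\ge1-2b/\rho$, and so it is admissible.

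### C. Performance measures

An estimator is *$(\tau,\varepsilon)$-faithful* if every $u\in\mathcal U$ satisfies

$$|z^*(u)-z(u)|\le\varepsilon\qquad\text{or}\qquad\max\big(|z^*(u)|,|z(u)|\big)<\tau.$$

Every true or estimated trigger above $\tau$ is then correct to within $\varepsilon$. For a true trigger, the percentage error used in [1] is at most $100\varepsilon/\tau$.

The second measure concerns inference. For a waveform $au$ with $a>0$, the exact and estimated log-likelihood ratios are

$$\mathcal L=a\,\mathrm{Re}\,z-\tfrac12a^2,\qquad \mathcal L^*=a\,\mathrm{Re}\,Z^*-\tfrac12a^2Q^*.$$

For any prior $\pi$ on $(a,u)$, let $\mathcal B=\int e^{\mathcal L}d\pi$ be the Bayes factor. The following proposition reduces both measures to two conditions.

**Proposition.** Outside a set of noise realisations of probability at most $\delta$, the following holds for every admissible reference. Let $\beta\sqrt B\le\gamma\le\mu$, and let $Z^*,Q^*$ be any functions on $\mathcal U$ such that

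$$|Z^*-\langle y,u\rangle|\le\mu\|y\|,\quad|Q^*-1|\le\mu\qquad\text{for all }u, \tag{6}$$

$$|Z^*-\langle y,u\rangle|\le\gamma\|y\|,\quad|Q^*-1|\le\gamma\qquad\text{for near }u. \tag{7}$$

Then $z^*=Z^*/\sqrt{Q^*}$ is $(\tau,\varepsilon)$-faithful with $\varepsilon=6\gamma\rho$. For every prior, the total variation distance between the exact and estimated posteriors is at most

$$e^{7\varepsilon\rho}-1+e^{\tau^2/2}/\mathcal B. \tag{8}$$

The relative error of the Bayes factor obeys the same bound.

*Proof.* For fixed $g$, the bound $|\langle\xi,g\rangle|\le b\|g\|$ fails with probability at most $e^{-b^2/2}$. The same is true of $\|P\xi\|\le\sqrt{2n}+b$. Impose these bounds for $g=u$, $Pu$ and $u-Pu$, for all templates and candidates. This makes at most $4JM$ events, of total failure probability at most $\delta$. By (5), $\|y\|\le2\rho$ and $|z|\le\rho+b\le2\rho$.

*Far templates.* Admissibility gives $|\langle s,u\rangle|<2\mu$, so $|z|<\tau$. The reference is near itself, so $\|\hat u-P\hat u\|\le\beta\sqrt B\le\mu$. Hence $|\langle s,Pu\rangle|<3\mu$. Since $\langle y,u\rangle=\langle D,Pu\rangle$, condition (6) gives $|Z^*|<b+5\mu\rho$. For $|Q-1|\le1/10$ one has $|Q^{-1/2}-1|\le0.55|Q-1|$. Using $b\le\rho$,

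$$|z^*|<(b+5\mu\rho)(1+0.55\mu)<\tau.$$

*Near templates.* Here

$$|\langle y,u\rangle-z|=|\langle D,u-Pu\rangle|\le(\rho+b)\beta\sqrt B\le2\gamma\rho.$$

Together with (7) this gives $|Z^*-z|\le4\gamma\rho$. Therefore $|z^*-z|\le1.06\cdot4\gamma\rho+2\rho\cdot0.55\gamma\le6\gamma\rho$.

*Posterior.* Maximising over $a$ shows that $\mathcal L$ and $\mathcal L^*$ are below $\tau^2/2$ for far $u$. For near $u$ and $a>6\rho$ both are negative, because $|Z^*|\le2.4\rho$ and $Q^*\ge0.9$. For near $u$ and $a\le6\rho$ they differ by at most $24\gamma\rho^2+18\gamma\rho^2=7\varepsilon\rho$. In every case

$$|e^{\mathcal L^*}-e^{\mathcal L}|\le(e^{7\varepsilon\rho}-1)e^{\mathcal L}+e^{\tau^2/2}.$$

Both errors in the statement are at most $\mathcal B^{-1}\int|e^{\mathcal L^*}-e^{\mathcal L}|\,d\pi$, which proves (8). ∎

The last term of (8) is negligible once $\ln\mathcal B$ is well above $\tau^2/2$.

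## V. Results

### A. Arbitrary approximants

**Theorem 1.** Suppose that the local bases have accuracy $\beta\le\mu/(4B)$. Thinning produces an array with

$$\#F\le C\Big(n+\frac{B^2}{\mu^2}\ln\frac{6M}{\delta}\Big),$$

where $C$ is an absolute constant. With probability at least $1-2\delta$, if the reference is admissible, the estimator (3) is $(\tau,\varepsilon)$-faithful with $\varepsilon=24\beta B\rho$ and satisfies (8). The construction uses only $D$, $E$, $V$ and $V'$, and evaluates no far template.

*Proof.* Condition on the data and the reference. Apply Lemma 1 with

$$\nu_f=E_f^2+|y_f|E_f/\|y\|,\qquad \Lambda\le B+\sqrt B\le2B.$$

For the $p_i$ take $\nu$, a basis of $V'$, and the real and imaginary parts of $\bar y_fv_f$ for $v$ in a basis of $V$. Then $r\le3n+1$.

For the $g_j$ take $|u_f|^2$ and the real and imaginary parts of $\bar y_fu_f/\|y\|$, for all $u\in\mathcal U$. These $3M$ functions are bounded by $\nu$. At the stated array size each of their sums changes by at most $\mu/2$, which gives (6).

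For near $u$, take $v$ and $q$ from (2). The weights are exact on both, and $\sum\omega\nu=\Lambda$. Thus

$$|Z^*-\langle y,u\rangle|=\Big|\sum_f(\omega_f-1)\bar y_f(u_f-v_f)\Big|\le\beta\|y\|\sum_f(\omega_f+1)\nu_f\le4\beta B\|y\|.$$

In the same way $|Q^*-1|\le4\beta B$. This is (7) with $\gamma=4\beta B$, and the Proposition applies. ∎

For a given envelope, extending a local ROQ to the whole parameter space therefore costs a constant factor and an additive logarithm. No tiling by different arrays, as contemplated in [1], is needed.

### B. Post-Newtonian inspirals

From here on, constants may depend on the band, the PSD, the ellipse, $\Psi$, $K$, $A$ and $\mu$, but not on $N$. Write $\|g\|_{\rm BV}$ for the supremum of $|g|$ plus the total variation of $g$ on the band. Define

$$\Delta(\varphi)=\min_{j\in\mathbb Z}\ \max_{f_-\le f\le f_+}|\varphi'(f)-2\pi Tj|.$$

**Lemma 2.** There is $\alpha>0$ such that every $\varphi\in\Psi$ with $\|\varphi\|=O(N)$ satisfies

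$$\Big|\sum_fW_f^2\,g(f)e^{i\varphi(f)}\Big|\le C\|g\|_{\rm BV}\,(1+\Delta(\varphi))^{-\alpha}.$$

*Proof.* Assume $\Delta>1$, as the bound is otherwise trivial. The functions $\varphi'-\text{const}$ and $f\varphi''$ solve a fixed constant-coefficient differential equation in $\ln f$. It has real characteristic roots and some order $d_0\ge2$. A nonzero solution has fewer than $d_0$ zeros.

A solution $\psi$ is determined by its derivatives of order below $d_0$ at any point. Taylor's theorem therefore shows that, on a subinterval $I$ of the band,

$$\max_I|\psi|\ge c|I|^{d_0-1}\max_{[f_-,f_+]}|\psi|. \tag{9}$$

Call $f$ resonant if $|\varphi'(f)-2\pi Tj|\le\sqrt\Delta$ for some integer $j$. Only $O(1)$ integers can occur, so the resonant set consists of $O(1)$ intervals. By (9), each has length $O(\Delta^{-\alpha})$ with $\alpha=1/(2d_0-2)$. Since $\Delta=O(N)$, they contain $O(N\Delta^{-\alpha})$ grid points.

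The rest of the band splits into $O(1)$ intervals on which $\varphi'$ is monotone. The Kusmin–Landau inequality [18] bounds a sum of $e^{2\pi i\Phi(l)}$ over consecutive integers by $C/\lambda$, when $\Phi'$ is monotone and stays at distance at least $\lambda$ from the integers. Here $\Phi(l)=\varphi(l/T)/2\pi$ and $\lambda=\sqrt\Delta/(2\pi T)$.

Every partial sum of $e^{i\varphi}$ is thus $O(N\Delta^{-\alpha})$. Summation by parts finishes the proof, because $\|NW^2\|_{\rm BV}=O(1)$. ∎

**Theorem 2.** For harmonic chirps, every reference has explicit local bases of accuracy $\beta<1/2$ and size $n=O(\ln(1/\beta))$. Consequently, if $\varepsilon\le\mu$ and $\rho\ge b+C\sqrt{\ln(\rho/\varepsilon)}$, the conclusions of Theorem 1 hold with error $\varepsilon$ and

$$\#F=O\big(\ln(N/\delta)+\ln(\rho/\varepsilon)\big).$$

*Proof.* Let $\hat\varphi$ be the phase of the reference. For $r$ in the finite set $\mathcal R=\{k'l/k:1\le k,k',l\le K\}$, put $\Phi_r(f)=r\hat\varphi(f/r)$. Define

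$$V=\mathrm{span}\{W_f\,f^je^{i\Phi_r(f)}:r\in\mathcal R,\ 0\le j\le p\}. \tag{10}$$

Let $u$ be near, with phase $\varphi$. Then some harmonic $k$ of $u$ has overlap at least $\mu/K^2$ with some harmonic $l$ of $\hat u$. The amplitudes have bounded BV norms by Cauchy's estimates. Lemma 2 therefore bounds $\Delta$ for the difference of the two phases. As $\Psi$ is finite-dimensional,

$$k\varphi(f/k)=l\hat\varphi(f/l)+2\pi Tjf+c_0+\chi(f),$$

with $j\in\mathbb Z$, $c_0\in\mathbb R$, $\chi\in\Psi$ and $\|\chi\|\le C$.

For any harmonic $k'$, replace $f$ by $kf/k'$ and multiply by $k'/k$. This gives

$$k'\varphi(f/k')=\Phi_{k'l/k}(f)+2\pi Tjf+c_0k'/k+\tilde\chi(f),\qquad\|\tilde\chi\|\le C.$$

On the grid, $e^{2\pi iTjf}=1$. Each harmonic of $u$ is therefore $We^{i\Phi_r}$ times a holomorphic function that is bounded by a constant on the ellipse. Such a function is within $Ce^{-cp}$ of a polynomial of degree $p$ on the band [19].

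This proves the first bound of (2) with $\beta=Ce^{-cp}$. The second follows with $q=|v|^2$, after enlarging $C$. The function $q$ lies in the span $V'$ of the real and imaginary parts of $W^2f^je^{i(\Phi_r-\Phi_{r'})}$ with $j\le2p$. Both dimensions are $O(p)$. Finally, take $\beta=\varepsilon/(24B\rho)$ in Theorem 1. ∎

When $\rho$, $1/\varepsilon$ and $1/\delta$ are at most polynomial in $N$, the array has $O(\log N)$ frequencies. Taking $\varepsilon$ to be a small multiple of $1/\rho$ makes the first term of (8) small without changing this order.

### C. One array for all events

The arrays of [1] are reused between events. This is possible here too, at the cost of one more logarithm. The sampling rule follows the weighted least-squares method of [20].

**Theorem 3.** Consider harmonic chirps whose phases have an $f^{-5/3}$ coefficient of modulus at least $N/A$. Let $1/\mu\le X\le N^A$, and let $N$ be large. An array of size

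$$m=O\big(\ln(N/\delta)\ln X\big)$$

can be drawn without knowledge of the data or the reference, with the following property. For any event with $\rho\ge b+C\sqrt{\ln X}$, with probability at least $1-2\delta$, if the reference is admissible, the estimator (11) below is $(\tau,\rho/X)$-faithful. It satisfies (8) with $\varepsilon=\rho/X$, and costs $O(m\ln X)$ operations per template.

*Proof.* Use the spaces (10) with $p=O(\ln X)$.

*A common sampling density.* Let $\lambda_f$ be the diagonal of the projector onto the vectors $Wq$, where $q$ is a polynomial of degree at most $p$. Then $\sum\lambda_f=p+1$. Markov's inequality for polynomials gives $\sup|q|\le Cp\|Wq\|$, and hence

$$\|\bar q\,\tilde q\|_{\rm BV}\le Cp^4\|Wq\|\,\|W\tilde q\|.$$

The $f^{-5/3}$ coefficient of $\Phi_r$ is $r^{8/3}$ times that of $\hat\varphi$. Thus $\Delta(\Phi_r-\Phi_{r'})\ge cN$ for $r\ne r'$. By Lemma 2, the cross terms in the squared norm of $v=W\sum_rq_re^{i\Phi_r}$ have relative size $O(p^4N^{-\alpha})$. For large $N$ it follows that

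$$|v_f|^2\le|\mathcal R|\lambda_f\sum_r\|Wq_r\|^2\le2K^3\lambda_f\|v\|^2.$$

So $P_{ff}\le L_f:=2K^3\lambda_f$ for every reference. Put $R=\sum_f(L_f+E_f^2)=O(p)$.

*The array.* Draw $m$ frequencies independently with probabilities $\nu_f=(L_f+E_f^2)/R$. Let $\omega_f$ be the number of draws of $f$, divided by $m\nu_f$. Write $\Omega=\mathrm{diag}(\omega)$ and $\|g\|_\omega^2=\langle g,\Omega g\rangle$. Let $u^*\in V$ minimise $\|u-u^*\|_\omega$, and set

$$Z^*=\langle D,u^*\rangle,\qquad Q^*=\|u^*\|^2+\|u-u^*\|_\omega^2. \tag{11}$$

After pre-processing, these need only the values of $u$ on the array. As before, $z^*$ does not depend on the normalisation of the waveform.

Let the columns of $G$ be an orthonormal basis of $V$, followed by $u$. Then $G^\dagger(\Omega-1)G$ is the mean of $m$ independent centred Hermitian matrices. Each has norm at most $R$ and second moment of norm at most $2R$. By the matrix Bernstein inequality [21], the mean has norm above $\eta=\mu/3$ with probability at most $2(n+1)e^{-m\eta^2/(5R)}$. For the stated $m$, with probability at least $1-\delta$, the norm is at most $\eta$ for all $M^2$ pairs of reference and template.

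*All templates.* The normal equations read

$$P\Omega P(u^*-Pu)=P(\Omega-1)u-P(\Omega-1)Pu.$$

Hence $\|u^*-Pu\|\le2\eta/(1-\eta)\le3\eta$. Moreover,

$$Q^*=\|u\|_\omega^2+\|u^*\|^2-\|u^*\|_\omega^2,\qquad \|u^*\|^2\le\frac{1+\eta}{1-\eta}\le2,$$

so $|Q^*-1|\le3\eta$. Since $Z^*=\langle y,u^*\rangle$, this proves (6).

*Near templates.* Put $x=\beta\sqrt R$. The vector $v$ in (2) satisfies $\|u-v\|\le x$ and $\|u-v\|_\omega\le x$. Least squares then gives $\|u-u^*\|_\omega\le x$ and $\|u^*-v\|\le2x$. So $\|u-u^*\|\le3x$ and $|Q^*-1|\le6x+10x^2$. Choose $p=O(\ln X)$ such that $7x\le1/(6X)$. Then (7) holds with $\gamma=1/(6X)$, and the Proposition applies. ∎

The same array also generates waveforms. Any $u$ in the family can serve as its own reference, and (10) depends only on its phase $\varphi$. From that phase and the $m$ sampled values, $u^*$ recovers $u$ on the full spectrum with error at most $1/X$.

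### D. Lower bounds

Three bounds show that the logarithm, the noise ceiling and the dependence on the event cannot be removed.

A *quadrature rule* has the form $z^*=\sum_{f\in F}w_fu_f/\sqrt{Q^*}$, where $Q^*$ depends on $u$ only through the moduli $|u_f|$. The array and the weights may depend on the data in any way. Both ROQ and (3) are of this form.

For parts (a) and (b), let $u_0$ be a single-harmonic chirp with flat whitened amplitude. Take its $N$ time shifts $u_j(f_l)=u_0(f_l)e^{2\pi ijl/N}$ as the templates, and let $D=\rho u_0+\xi$. These templates are orthonormal.

**Theorem 4.**

(a) Suppose that $|z(u_j)|<\tau$ for $j\ne0$, and that $\tau+\varepsilon\le\kappa(|z(u_0)|-\varepsilon)$ with $\kappa<1$. Every $(\tau,\varepsilon)$-faithful quadrature rule has

$$\#F\ge\frac{\ln N}{2\ln\big(1+2/(1-\kappa)\big)}.$$

(b) Let $\tau-\varepsilon\ge2$. A quadrature rule with at most $m$ frequencies that is $(\tau,\varepsilon)$-faithful with probability at least $1/2$ has

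$$m\ge c\,\frac{Ne^{-(\tau+\varepsilon)^2/2}-2}{\ln N}.$$

(c) There are $N$ Newtonian chirps, differing only in chirp mass, with the following property. Suppose that each template $u$ is replaced, independently of the data, by a vector $u^*$ in one $m$-dimensional space. Suppose also that, whenever $u$ is injected, $|\langle D,u^*-u\rangle|\le\varepsilon$ with probability at least $1/2$. Then $m\ge c(1-\varepsilon^2)N$.

*Proof.* In (a) and (b), $Q^*$ is constant. So $Z(j)=z^*(u_j)$ is a combination of $\#F$ characters of $\mathbb Z_N$.

(a) Faithfulness gives $|Z(j)|\le\kappa|Z(0)|$ for $j\ne0$. The $N$ translates of $Z$ lie in a space of real dimension $2\#F$. In the supremum norm they have norm $|Z(0)|$ and mutual distances at least $(1-\kappa)|Z(0)|$. Comparing volumes gives $N\le(1+2/(1-\kappa))^{2\#F}$.

(b) Assume $2m<N$, since otherwise the claim is trivial. Let $S=\{j\ne0:|Z(j)|\ge\tau\}$. For a given array, $S$ is determined by the signs of $N-1$ quadratic polynomials in $2m$ real variables. Warren's theorem [22] allows at most $(8eN)^{2m}$ sign patterns. There are at most $N^m$ arrays, so at most $(8eN)^{3m}$ sets $S$ can occur.

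Faithfulness requires $|z(u_j)|\ge\tau-\varepsilon$ on $S$, and $|z(u_j)|<\tau+\varepsilon$ for the other $j\ne0$. These values are independent. With $q=e^{-(\tau+\varepsilon)^2/2}$, each requirement holds with probability at most $1-q$. A union bound gives $(8eN)^{3m}e^{-(N-1)q}\ge1/2$, and the claim follows.

(c) Take $u_j=We^{ijx_f}$ for $N\le j<2N$, where $x_f=c_1(f_-/f)^{5/3}$. Choose $c_1\le1$ small enough that the chirps fit in the segment. The points $x_f$ are separated by $c/N$ modulo $2\pi$.

The large sieve [23] states that $\sum_j|\sum_fa_fe^{ijx_f}|^2\le(N+2\pi/\theta)\sum_f|a_f|^2$ for $N$ consecutive $j$ and points separated by $\theta$. As $W^2=O(1/N)$, it gives $\sum_j|\langle e,u_j\rangle|^2\le C$ for every unit vector $e$. The squared projections of the $u_j$ onto the given space therefore sum to at most $Cm$.

On the other hand, $\langle D,u^*-u\rangle$ is a complex Gaussian with density at most $1/(2\pi\|u^*-u\|^2)$. The hypothesis forces $\|u^*-u\|\le\varepsilon$. Every squared projection is then at least $1-\varepsilon^2$. ∎

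For $\rho\ge4b$ and $\varepsilon\le\mu\le1/20$, the hypothesis of (a) holds with $\kappa=4/5$ and probability at least $1-\delta$. The order $\log N$ in Theorem 2 is thus optimal among quadrature rules.

For the time-shift family, Theorem 1 applies with $J=B=n=1$ and $\beta=0$. With $\rho=2b$ it gives $O(\log N)$ frequencies at the level $(1+12\mu)\sqrt{2\ln(4N/\delta)}$. By (b), any fixed fraction of $\sqrt{2\ln N}$ below one requires a power of $N$. The noise ceiling is therefore a sharp threshold.

Part (c) covers the linear interpolation of [1], whichever array the optimiser finds. It also covers multi-band interpolation and a single prior-wide ROQ basis.

## VI. Conclusions

For any approximant, the array needed to analyse a detected signal is controlled by the templates that resemble that signal. The rest of the parameter space adds a logarithmic term. For post-Newtonian inspirals with higher harmonics, $O(\log N)$ black-box evaluations reproduce all triggers above $\tau$, create no false ones, and preserve the posterior. This order is optimal, while the interpolation of [1] and its data-independent alternatives need a number proportional to $N$. Compared with relative binning, the guarantee holds on the whole prior, no mode decomposition is needed, and the array size is logarithmic in the accuracy.

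The results have limits. A reference close to the signal and a pass over the full data are required, and SNR values below $\tau$ are not reproduced. The constants are large and have not been optimised, so no measured speed-up is claimed for the 16-second signals of [1]. Theorem 1 applies to precessing and merging waveforms such as IMRPhenomXPHM, but the logarithmic bound on $n$ is proved only for the class (1). For other models $n$ must be determined separately, and weak precession sidebands may make it larger. Measuring $n$ for these models, and finding how far thinning can be pushed in practice, are the natural next steps.

## References

1. Q. Meijer and S. Caudill, arXiv:2404.08576.
2. S. Vinciguerra, J. Veitch and I. Mandel, Class. Quantum Grav. **34**, 115006 (2017).
3. S. Morisaki, arXiv:2104.07813.
4. P. Canizares et al., Phys. Rev. Lett. **114**, 071104 (2015); R. Smith et al., Phys. Rev. D **94**, 044031 (2016).
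5. S. Morisaki and V. Raymond, arXiv:2007.09108.
6. N. Guttman, A. M. Baker, P. D. Lasky and E. Thrane, arXiv:2606.14197.
7. N. J. Cornish, arXiv:1007.4820; B. Zackay, L. Dai and T. Venumadhav, arXiv:1806.08792.
8. N. Leslie, L. Dai and G. Pratten, arXiv:2109.09872; H. Narola et al., arXiv:2308.12140.
9. A. S. Sengupta, arXiv:2609.05375.
10. J. Linley, arXiv:2402.01819.
11. J. H. Huggins, T. Campbell and T. Broderick, arXiv:1605.06423; D. Manousakas, Z. Xu, C. Mascolo and T. Campbell, *Bayesian pseudocoresets*, NeurIPS (2020).
12. T. Campbell, arXiv:2405.11780.
13. K. G. Arun, A. Buonanno, G. Faye and E. Ochsner, Phys. Rev. D **79**, 104023 (2009).
14. T. Rothvoss, SIAM J. Comput. **46**, 224 (2017).
15. V. Reis and T. Rothvoss, *Linear size sparsifier and the geometry of the operator norm ball*, SODA (2020); A. Jambulapati, V. Reis and K. Tian, arXiv:2305.08434.
16. S. Hayakawa, H. Oberhauser and T. Lyons, arXiv:2107.09597.
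17. R. J. Tibshirani and J. Taylor, Ann. Statist. **40**, 1198 (2012).
18. S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge, 1991), Theorem 2.1.
19. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Theorem 8.2.
20. A. Cohen and G. Migliorati, SMAI J. Comput. Math. **3**, 181 (2017).
21. J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.4.
22. H. E. Warren, Trans. Amer. Math. Soc. **133**, 167 (1968); for the version allowing zero signs, P. Goldberg and M. Jerrum, Mach. Learn. **18**, 131 (1995).
23. H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973).
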